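\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PA}{\mathcal{P}}
\newcommand{\leaves}{\mathsf{leaves}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Max}[1]{\mathsf{max}_{#1}}
\newcommand{\Min}[1]{\mathsf{min}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The big-O problem for tree automata]{The big-O problem for max-plus tree automata is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The big-O problem asks whether the function computed by one weighted automaton
is bounded by an affine function of the one computed by another. On words, it
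is known to be decidable for max-plus automata and for min-plus automata.

We show that it is undecidable for max-plus tree automata, even if the first
automaton merely counts leaves. We also show that it is decidable on trees if
\begin{enumerate*}[label=(\roman*)]
\item the second automaton is min-plus, or
\item both are max-plus and the second is polynomially ambiguous.
\end{enumerate*}

As a consequence, linear bounds between maximization parameters definable in
monadic second-order logic are decidable on a minor-closed class of graphs if
and only if the class excludes a forest.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{max-plus automaton} has a natural number on each transition and maps
an input to the largest total weight of an accepting run. A \emph{min-plus
automaton} takes the smallest weight instead. In both models, it is undecidable
whether one function lies below another, already on
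words~\cite{Krob,ABK}. One therefore looks for coarser comparisons. The
\emph{big-O problem} asks whether $f\le c\cdot g+c$ holds for some constant $c$.

On trees, this problem includes a familiar kind of question from extremal graph
theory. On graphs of bounded treewidth, the largest size of a vertex set with a
given property in monadic second-order logic (MSO) is computed by a max-plus
tree automaton. Whether all graphs of an MSO-definable class of bounded
treewidth contain such a set of linear size is thus an instance of the big-O
problem. So is the question whether one such parameter is linearly bounded by
another.

A still coarser comparison is \emph{domination}, which only requires $f$ to be
bounded on every set on which $g$ is bounded. It goes back to Hashiguchi's
limitedness theorem~\cite{Hashiguchi}, and Colcombet and
L\"oding~\cite{CL} proved it decidable on finite trees. The big-O problem itself
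has been solved on words. For \emph{min-plus word automata}, Colcombet and
Daviaud~\cite{CD} showed that it coincides with domination, and that functions
can even be compared up to an arbitrarily small relative error. For
\emph{max-plus word automata}, it differs from domination, and Daviaud and
Purser~\cite{DP} showed that it is decidable and PSPACE-complete. Over the
non-negative rationals with ordinary sum and product, the analogous problem is
undecidable~\cite{CKMP}. For \emph{max-plus tree automata}, equivalence is
decidable under finite ambiguity~\cite{Paul}, but to our knowledge the status of
the big-O problem has remained open.

We prove that the theorem of Daviaud and Purser fails for trees. No algorithm
can even tell automata that always collect $99\%$ of the leaves from automata
that collect an arbitrarily small fraction of them on suitable trees. The reason
is that the worst-case ratio of a max-plus tree automaton can express the value
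of any probabilistic word automaton. The simulation lets a run permute the
outcomes of a random choice among the children of a node. Similar devices have
been used to remove chance moves from games~\cite{CDGH} and, closest to our
setting, for automata on infinite trees that accept on almost all
branches~\cite{Berthon}.

We then locate the source of undecidability. First, the problem is decidable
whenever the upper bound $g$ is given by a min-plus tree automaton. Second, it
is decidable for max-plus tree automata if the automaton for $g$ has only
polynomially many runs on each tree. Third, we determine the minor-closed graph
classes on which linear bounds between MSO parameters are decidable. For
minimization, the boundary is bounded treewidth, as it is for MSO
satisfiability. For maximization, it is bounded pathwidth.

\section{Basic notions and results}

\emph{Trees} are finite, ordered, and labeled over a finite ranked alphabet. We
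write $|t|$ for the number of nodes of $t$ and $\leaves(t)$ for the number of
its leaves. A \emph{context} is a tree in which exactly one leaf, the
\emph{hole}, carries the special label $\Box$. The context $\Box$ is allowed.
Substituting a tree $t$ or a context $D$ for the hole of $C$ yields $C[t]$ or
$CD$, respectively.

A \emph{weighted tree automaton} has a finite set $Q$ of states, a set
$F\subseteq Q$ of \emph{root states}, and a set of \emph{transitions}
$q\to a(q_1,\ldots,q_r)$, where $a$ has rank $r$. Each transition has a
\emph{weight} in $\N$. A \emph{run} on a tree or context assigns a state to
every node so that each node other than the hole, together with its children,
matches a transition. Its weight is the sum of the weights of these transitions.
A run on a context goes \emph{from $q$ to $p$} if it assigns $q$ to the root and
$p$ to the hole. A run on a tree is \emph{accepting} if it assigns a state in
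$F$ to the root. The trees with an accepting run form the \emph{domain} of the
automaton. The automaton is \emph{polynomially ambiguous} if the number of
accepting runs on $t$ is bounded by a polynomial in $|t|$.

If $\A$ is regarded as a \emph{max-plus} automaton, then $\A(t)$ is the largest
weight of an accepting run on $t$, or $-\infty$ if there is none. If it is
regarded as a \emph{min-plus} automaton, then $\A(t)$ is the smallest such
weight, or $+\infty$. We freely use the effective equivalence of tree automata
and MSO.

\subsection*{The big-O problem}
For functions $f$ and $g$ with values in $\N\cup\{-\infty,+\infty\}$, we write
$f=O(g)$ if there is a $c\ge 1$ with $f(t)\le c\cdot g(t)+c$ for all $t$. If
this is only required for $t$ in a set $L$, we say that $f=O(g)$ \emph{on $L$}.
The \emph{big-O problem} is the following.
\begin{description}
\item[Given] Tree automata $\A$ and $\B$, each of them max-plus or min-plus.
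\item[Question] Is $\A=O(\B)$?
\end{description}

Our main result concerns the case where $\B$ is max-plus. Observe that $\leaves$
is computed by an automaton with one state, under either semantics.

\begin{theorem}\label{main}
The big-O problem for max-plus tree automata is undecidable. More precisely, let
$0<\varepsilon<1$. There is no algorithm that, given a max-plus tree automaton
$\B$ with weights in $\{0,1\}$, distinguishes between the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\B(t)\ge(1-\varepsilon)\cdot\leaves(t)$ for every tree $t$.
\item $\leaves\ne O(\B)$.
\end{enumerate}
\end{theorem}

Taking $\varepsilon=\frac12$ and doubling the weights, we see that every
relation between max-plus tree automata that follows from $\A\le\B$ and implies
$\A=O(\B)$ is undecidable. Theorem~\ref{main} is proved in
Section~\ref{sec:max}. The next two results are proved in
Sections~\ref{sec:min} and~\ref{sec:poly}.

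\begin{theorem}\label{minplus}
The big-O problem is decidable if $\B$ is min-plus and $\A$ is min-plus or
max-plus.
\end{theorem}

\begin{theorem}\label{poly}
The big-O problem is decidable if $\A$ and $\B$ are max-plus and $\B$ is
polynomially ambiguous.
\end{theorem}

\subsection*{Graph parameters}
Let $\varphi(X)$ be an MSO formula over finite graphs in which $X$ ranges over
vertex sets. We write $\Max{\varphi}(G)$ and $\Min{\varphi}(G)$ for the largest
and the smallest size of a set that satisfies $\varphi$ in $G$. If there is no
such set, these values are $-\infty$ and $+\infty$, respectively.

\begin{corollary}\label{graphs}
Fix a minor-closed class $\G$ of graphs, and let MSO formulas $\varphi(X)$ and
$\psi(X)$ be given as input.
\begin{enumerate}[label=(\roman*)]
\item Whether $\Max{\varphi}=O(\Max{\psi})$ on $\G$ is decidable if and only if
$\G$ excludes some forest.
\item Whether $\Min{\varphi}=O(\Min{\psi})$ on $\G$ is decidable if and only if
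$\G$ excludes some planar graph.
\end{enumerate}
\end{corollary}
\begin{proof}
The class $\G$ has finitely many excluded minors~\cite{GM20} and is hence
MSO-definable. It has bounded pathwidth if it excludes a forest~\cite{GM1}, and
bounded treewidth if it excludes a planar graph~\cite{GM5}. In these cases its
members can be encoded by words or trees, respectively, with each vertex
represented by its own position. The encodings of graphs in $\G$ together with a
set that satisfies a given MSO formula form an effectively regular
language~\cite{CE}. An automaton can guess this set and give weight $1$ to its
elements. It computes $\Max{\varphi}$ or $\Min{\varphi}$, depending on the
semantics. Decidability in (i) now follows from that of the big-O problem for
max-plus word automata~\cite{DP}, and in (ii) from Theorem~\ref{minplus}.

Suppose $\G$ contains all forests. Let $\B$ be one of the automata constructed
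for Theorem~\ref{main}. Its domain contains all trees, and its alphabet has no
letter of rank $1$, so $|t|\le 2\cdot\leaves(t)$. We turn each tree $t$ into an
undirected tree $G_t$ by attaching at least two new pendant vertices to every
node. Their number encodes the letter of the node, its position among its
siblings (or that it is the root), and its depth modulo $3$. The graphs $G_t$
form an MSO-definable class, and $t$ is MSO-definable in $G_t$. Let $\varphi$ be
true. Let $\psi(X)$ say that if the graph is of the form $G_t$, then $X$ is the
set of nodes of weight $1$ in some accepting run of $\B$ on $t$. Then
$\Max{\psi}(G_t)=\B(t)$, and $\Max{\varphi}(G_t)$ is within a constant factor of
$\leaves(t)$. On all other graphs the two parameters agree. Thus
$\Max{\varphi}=O(\Max{\psi})$ on $\G$ if and only if $\leaves=O(\B)$.

Finally, if $\G$ contains all planar graphs, then MSO satisfiability in $\G$ is
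undecidable~\cite{Seese}. With $\varphi$ false, a sentence $\psi$ is
unsatisfiable in $\G$ if and only if $\Min{\varphi}=O(\Min{\psi})$ on $\G$.
\end{proof}

\section{Max-plus bounds}\label{sec:max}

\subsection{Probabilistic automata}
A \emph{probabilistic automaton} $\PA$ over an alphabet $\Gamma$ has a finite
state set $Q$, an initial state $q_0$, a set of accepting states, and for each
$a\in\Gamma$ a stochastic matrix $M_a\in\mathbb{Q}^{Q\times Q}$. We write
$\PA(w)$ for the probability of being in an accepting state after reading $w$.
The \emph{value} of $\PA$ is $\val(\PA)=\sup_{w\in\Gamma^*}\PA(w)$.

It is undecidable whether $\PA(w)>\frac12$ for some word $w$~\cite{Paz,GO}.
Gimbert and Oualhadj~\cite{GO} deduced that it is undecidable whether
$\val(\PA)=1$. We need their result with a gap (see also~\cite{Fijalkow}), so we
recall the argument.

\begin{lemma}\label{gap}
Let $0<\varepsilon<1$. No algorithm distinguishes probabilistic automata of
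value at most $\varepsilon$ from those of value $1$.
\end{lemma}
\begin{proof}
Given $\PA$, we build an automaton $\PA'$ with two additional letters $\#$ and
$\$$. It spends its first input letter on tossing a fair coin. It reads the rest
as a sequence of \emph{rounds}, each terminated by $\$$, and each round as a
sequence of \emph{trials} $w\in\Gamma^*$, each terminated by $\#$. Unterminated
rounds and trials are ignored. On every trial, it runs $\PA$ afresh. After
heads, it accepts if there is a round in which all trials were accepted. After
tails, it accepts if there is no round in which all trials were rejected.

Let $x_j$ and $y_j$ be the products of $\PA(w)$ and of $1-\PA(w)$, respectively,
over the trials $w$ of round $j$. Then $\PA'$ accepts with probability
\[ \frac12\Big(1-\prod_j(1-x_j)\Big)+\frac12\prod_j(1-y_j). \]
If $\val(\PA)\le\frac12$, then $x_j\le y_j$ for all $j$, and so
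$\val(\PA')\le\frac12$. If $\PA(w)=x>\frac12$, then $2^n$ rounds of $n$ trials
$w$ are accepted with probability at least
$1-\frac12e^{-(2x)^n}-\frac12(2-2x)^n$, and so $\val(\PA')=1$.

Now pick $k$ with $2^{-k}\le\varepsilon$. The automaton that runs $k$
independent copies of $\PA'$ and accepts if all of them do has value
$\val(\PA')^k$.
\end{proof}

\subsection{From probabilities to runs}
Let $\PA$ be a probabilistic automaton and let $r\ge 2$ be a common denominator
of its transition probabilities. For each $q\in Q$ and $a\in\Gamma$, fix a list
\[ \delta(q,a,1),\ \ldots,\ \delta(q,a,r) \]
of states in which every $p\in Q$ occurs exactly $r\cdot M_a(q,p)$ times. The
last argument of $\delta$ is read modulo $r$.

The max-plus tree automaton $\B_\PA$ reads trees in which the letters of
$\Gamma$ have rank $r$ and the leaves are labeled $\bot$. Its state set is $Q$,
and its only root state is $q_0$. For all $q\in Q$, $a\in\Gamma$, and every
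\emph{shift} $j\in\{1,\ldots,r\}$, it has the transition
\[ q\to a\big(\delta(q,a,j+1),\ \ldots,\ \delta(q,a,j+r)\big) \]
of weight $0$. For each $q\in Q$, it also has the transition $q\to\bot$, whose
weight is $0$ if $q$ is accepting in $\PA$ and $1$ otherwise. Choosing a shift
at every inner node of a tree determines an accepting run, and all accepting
runs arise in this way.

Different branches of a tree may spell different words, and $\B_\PA$ does not
check that they agree. The following proposition shows that such trees do not
lower the worst-case ratio.

\begin{proposition}\label{ratio}
For every tree $t$, we have
\[ \B_\PA(t)\ge\big(1-\val(\PA)\big)\cdot\leaves(t). \]
For every $w\in\Gamma^*$, there is a tree $t_w$ with $r^{|w|}$ leaves such that
\[ \B_\PA(t_w)=\big(1-\PA(w)\big)\cdot\leaves(t_w). \]
In particular, $\inf_t \B_\PA(t)/\leaves(t)=1-\val(\PA)$.
\end{proposition}
\begin{proof}
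Choose the shifts at the inner nodes of $t$ independently and uniformly at
random. Consider a leaf. Let $a_1,\ldots,a_n$ be the letters on the path from
the root to this leaf, and suppose that the $k$-th step of the path goes to
child number $i_k$. If $j_1,\ldots,j_n$ are the shifts on the path, then the
states $q_0,\ldots,q_n$ on it satisfy
\[ q_k=\delta(q_{k-1},a_k,j_k+i_k). \]
The numbers $j_k+i_k$ are independent and uniformly distributed modulo $r$.
Hence $q_0,\ldots,q_n$ is distributed like the computation of $\PA$ on
$a_1\cdots a_n$. The leaf therefore has weight $1$ with probability
$1-\PA(a_1\cdots a_n)\ge 1-\val(\PA)$. By linearity of expectation, some run has
weight at least $(1-\val(\PA))\cdot\leaves(t)$.

For the second claim, let $w=a_1\cdots a_n$. Let $t_w$ be the complete $r$-ary
tree of height $n$ whose nodes at depth $k-1$ are all labeled $a_k$, for
$1\le k\le n$. Take any accepting run on $t_w$, and let the row vector
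$v_k\in\N^Q$ count how often each state occurs at depth $k$. Whatever its shift,
a node with state $q$ and letter $a$ has exactly $r\cdot M_a(q,p)$ children with
state $p$. Thus $v_k=r\cdot v_{k-1}M_{a_k}$, and so
$v_n=r^n\cdot v_0M_{a_1}\cdots M_{a_n}$. Since $v_0$ is the unit vector for
$q_0$, every accepting run has weight $r^n(1-\PA(w))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\PA$ have value at most $\varepsilon$ or value $1$. We add a letter whose
matrix is the identity, which does not change the value, and let $\B=\B_\PA$. If
$\val(\PA)\le\varepsilon$, then (i) holds by Proposition~\ref{ratio}.

Suppose $\val(\PA)=1$ and let $c\ge1$. There is a word $w$ with
$1-\PA(w)<\frac1{2c}$. By appending the new letter, we can ensure that
$r^{|w|}>2c$. Then
\[ c\cdot\B(t_w)+c<\tfrac12r^{|w|}+\tfrac12r^{|w|}=\leaves(t_w). \]
Hence (ii) holds, and the theorem follows from Lemma~\ref{gap}.
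\end{proof}

The large rank $r$ is not essential. One can replace each inner node by a comb
of $r-1$ binary nodes, and let $\B$ count all leaves on trees that are not such
encodings. Theorem~\ref{main} therefore holds for binary trees.

The construction also has a consequence for min-plus automata. Exchange the
weights $0$ and $1$ at the leaves of $\B_\PA$ and regard the result as a
min-plus automaton $\A$. Then $\A=\leaves-\B_\PA$, so that
$\sup_t\A(t)/\leaves(t)=\val(\PA)$. By Lemma~\ref{gap}, this supremum cannot be
approximated within any constant factor. Thus the approximate comparison of
Colcombet and Daviaud~\cite{CD} does not extend to trees either.

\section{Min-plus bounds}\label{sec:min}

\subsection{Additive functions}\label{sec:additive}
We begin with two simplifications, which are also used in
Section~\ref{sec:poly}. If $\A(t)$ or $\B(t)$ is infinite, then the truth of
$\A(t)\le c\cdot\B(t)+c$ depends only on which of the two domains contain $t$.
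The domains are regular, so we can test whether such a tree violates the
inequality. If none does, we restrict both automata to the intersection of the
domains. We may thus assume that they have a common domain $L$.

A function on trees and contexts is \emph{additive} if it assigns a natural
number to each letter and sums these numbers over all nodes other than the hole.
If $\A$ is max-plus, then $\A(t)\le c\cdot\B(t)+c$ says that the weight of
\emph{every} accepting run of $\A$ on $t$ obeys this bound. We can therefore
take the transitions of $\A$ as the new alphabet and its accepting runs as the
new domain $L$, and let $\B$ read the underlying letters. This turns $\A$ into
an additive function on $L$. For the same reason, a min-plus automaton $\B$ can
be turned into an additive function. Restrictions to $L$ are done by a product
with a bottom-up deterministic automaton, so these steps preserve polynomial
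ambiguity.

\subsection{Domination}
We say that $g$ \emph{dominates} $f$ if, for every $n\in\N$, the function $f$ is
bounded from above on $\{t\mid g(t)\le n\}$. A formula of \emph{cost MSO} is an
MSO formula that may contain atoms $|X|\le N$ in positive positions, where $N$
is a single number variable. It maps each tree to the least $N$ that makes it
true, or to $+\infty$ if there is none.

\begin{theorem}[Colcombet and L\"oding~\cite{CL}]\label{domination}
Given two cost MSO formulas over finite trees, it is decidable whether the
function defined by one dominates the function defined by the other.
\end{theorem}

In general, domination is weaker than a linear bound. For example, the height of
a tree is computed by a max-plus automaton, and it dominates the size. For
additive upper bounds, however, the two notions agree. For min-plus word
automata, this is due to Colcombet and Daviaud~\cite{CD}. Our proof describes a
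set of weight vectors by the sets of coordinates that are \emph{simultaneously
unbounded} on it, a technique also used to compute downward
closures~\cite{Zetzsche}.

\begin{proposition}\label{linear}
Let $\A$ be a min-plus or max-plus automaton with domain $L$, and let $\beta$ be
additive. If $\A$ is bounded on $\{t\in L\mid\beta(t)\le n\}$ for every $n$,
then $\A=O(\beta)$ on $L$.
\end{proposition}
\begin{proof}
``Optimal'' means least if $\A$ is min-plus and greatest if $\A$ is max-plus. A
\emph{piece} is a tree or context $D$ with $\beta(D)=0$. An \emph{entry} of a
tree is a state that some run assigns to its root. An entry of a context is a
pair $(q,p)$ such that there is a run from $q$ to $p$. The \emph{type} of a
piece is the set of its entries. For an entry $e$ of $D$, let $D_e$ be the
optimal weight of a run on $D$ that realizes $e$.

A subset $H$ of a type $\tau$ is \emph{simultaneously unbounded in $\tau$} if,
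for every $n$, some piece $D$ of type $\tau$ satisfies $D_e\ge n$ for all
$e\in H$. For each pair $(\tau,H)$ where this fails, pick an $n$ for which it
fails. There are finitely many pairs, so some $K$ exceeds all these numbers. It
follows that for every piece $D$, the set
\[ H(D)=\{e\mid D_e\ge K\} \]
is simultaneously unbounded in the type of $D$.

Let $t\in L$. Let $X$ be the smallest set of nodes that contains those of
positive $\beta$-weight and is closed under lowest common ancestors. Then
$|X|\le2\beta(t)$. The rest of $t$ falls into pieces, one starting at the root
and one at each child of a node in $X$; some of them may be $\Box$. Each has at
most one hole, because $X$ is closed under lowest common ancestors. If $r$ is
the largest rank, there are at most $1+r|X|$ pieces.

An \emph{outline} chooses an entry for each of these pieces and a transition for
each node in $X$, so that the choices agree where they meet and the root
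receives a root state. Its weight is the sum of the chosen values $D_e$ and the
weights of the chosen transitions. Then $\A(t)$ is the optimal weight of an
outline. Call an outline \emph{light} if in no piece $D$ it chooses an entry
from $H(D)$.

Obtain $t_n$ from $t$ by replacing every piece $D$ with a piece of the same type
in which all entries in $H(D)$ have value at least $n$. The trees $t$ and $t_n$
have the same outlines, so $t_n\in L$. Moreover, $\beta(t_n)=\beta(t)$. By
assumption, we therefore have $\A(t_n)<n$ for large $n$. An outline that is not
light has weight at least $n$ in $t_n$. Hence, if $\A$ is min-plus, some outline
is light, and if $\A$ is max-plus, all outlines are light. In both cases,
\[ \A(t)\le K\cdot(1+r|X|)+W\cdot|X|, \]
where $W$ is the largest weight of a transition. As $|X|\le 2\beta(t)$, this
proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minplus}]
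By Section~\ref{sec:additive}, we have to decide whether $\A=O(\beta)$ on the
domain $L$ of $\A$, where $\beta$ is additive. Replacing all positive weights by
$1$ changes both functions by at most a constant factor, so we assume that all
weights are $0$ or $1$. We extend both functions by $+\infty$ outside of $L$.
They are then definable in cost MSO. For $\A$, the formula says that $t\in L$
and that for some accepting run (if $\A$ is min-plus) or every accepting run (if
$\A$ is max-plus), the set $X$ of nodes of weight $1$ satisfies $|X|\le N$. By
Proposition~\ref{linear}, we have $\A=O(\beta)$ if and only if $\beta$ dominates
$\A$. This is decidable by Theorem~\ref{domination}.
\end{proof}

\section{Polynomially ambiguous automata}\label{sec:poly}

It remains to prove Theorem~\ref{poly}. By Section~\ref{sec:additive}, we are
given an additive function $\alpha$ and a polynomially ambiguous max-plus
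automaton $\B$ with domain $L$. We have to decide whether $\alpha=O(\B)$ on $L$.
Let $W$ be the largest weight in $\B$.

\subsection*{Overview}
We first annotate trees so that every partial run extends to a full one
(Section~\ref{sec:sorts}). We then reduce the problem to contexts that can be
iterated, and show that on these only a bounded number of runs matter
(Section~\ref{sec:persistent}). Up to a constant factor, the maximum over these
runs is computed by a min-plus automaton, so Theorem~\ref{minplus} applies
(Section~\ref{sec:decision}).

\subsection{Sorts}\label{sec:sorts}
Let $t=C[t']\in L$, and let $u$ be the root of $t'$. The \emph{sort} of $u$ is
the pair $(R,S)$, where $R$ is the set of states that runs on $t'$ assign to
$u$, and $S$ is the set of states $p$ such that $C$ has a run from a state in
$F$ to $p$. Thus $R\cap S$ is the non-empty set of states that accepting runs
assign to $u$.

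The root of $t$ has $S=F$. If a node has letter $a$ and sort $(R,S)$, and its
children have sorts $(R_1,S_1),\ldots,(R_r,S_r)$, then
\begin{align*}
R&=\{q\mid q\to a(q_1,\ldots,q_r)\text{ with $q_j\in R_j$ for all $j$}\},\\
S_i&=\{q_i\mid q\to a(q_1,\ldots,q_r)\text{ with $q\in S$ and $q_j\in R_j$ for all $j\ne i$}\}.
\end{align*}
Conversely, these conditions determine the sorts of all nodes. We only consider
sorts that occur in some tree of $L$, and these can be computed.

A tree or context is \emph{sorted} if each node, including the hole, is
annotated with a sort so that the displayed equations hold at all nodes other
than the hole. The root may have any sort. From now on, all trees and contexts
are sorted, and runs are required to use a state in $R\cap S$ at each node of
sort $(R,S)$. Let $g(t)$ be the largest weight of a run on $t$, with any state
at the root.

For each sort $s$, fix an annotated tree $E_s[t_s]$ of $L$ in which the root of
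$t_s$ has sort $s$. If $t$ is any sorted tree with root sort $s$, then $E_s[t]$
is again a correctly annotated tree of $L$. Its runs are exactly the accepting
runs of $\B$.

\begin{lemma}\label{extend}
Every sorted tree $t$ has a run, and every run on a subtree of $t$ or on a
context occurring in $t$ extends to a run on $t$. The number of runs on $t$ is
bounded by a polynomial in $|t|$. Moreover, $\alpha=O(\B)$ on $L$ if and only if
$\alpha=O(g)$ on sorted trees.
\end{lemma}
\begin{proof}
Let $s$ be the root sort of $t$. In $E_s[t]$, every state that is permitted at a
node is assigned to it by some accepting run. In particular, $t$ has a run.
Given a run on a subtree or context, we can complete it above its root and below
its hole using such accepting runs. This extends it to $E_s[t]$ and hence to
$t$. Since all runs on $t$ extend to accepting runs on $E_s[t]$, there are
polynomially many.

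Finally, $g$ agrees with $\B$ on the annotated trees of $L$. This gives the
``if'' direction. The converse follows from $\alpha(t)\le\alpha(E_s[t])$ and
$\B(E_s[t])\le g(t)+W|E_s|$.
\end{proof}

\subsection{Persistent runs}\label{sec:persistent}
Fix a sort $s=(R,S)$ and let $Q_s=R\cap S$. A \emph{loop at $s$} is a context
whose root and hole both have sort $s$. For $q,p\in Q_s$, write
$q\rightsquigarrow p$ if some loop at $s$ has a run from $q$ to $p$. This is a
preorder, and we call its equivalence classes \emph{components}. A run on a loop
\emph{stays in} a component if its states at the root and at the hole both
belong to that component. If a run on a product of loops stays in a component,
then so does its restriction to each factor.

A component is \emph{persistent} if every loop at $s$ has a run that stays in
it. A run is \emph{persistent} if it stays in a persistent component. For each
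component that is not persistent, pick a loop on which no run stays in it. Let
$K_s$ be the product of these loops, or $\Box$ if there are none. Then a run on
$K_s$ that stays in some component is persistent.

\begin{lemma}\label{few}
Every loop at $s$ has at least one and at most $|Q_s|^2$ persistent runs.
\end{lemma}
\begin{proof}
By Lemma~\ref{extend}, the tree $K_s^{|Q_s|}[t_s]$ has a run. This run changes
its component on fewer than $|Q_s|$ copies of $K_s$, so it stays in a component
on one of them. Hence a persistent component exists, which proves the lower
bound.

Suppose a loop $C$ has two distinct runs from $q$ to $p$, where $q$ and $p$ lie
in the same component. Some loop $D$ has a run from $p$ to $q$. By
Lemma~\ref{extend}, the tree $(CD)^n[t_s]$ then has at least $2^n$ runs for
every $n$, which contradicts the polynomial bound. (This is the usual criterion
for exponential ambiguity~\cite{WS}.) A persistent run is therefore determined
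by its states at the root and at the hole.
\end{proof}

For a loop $C$ at $s$, let $g_s(C)$ be the largest weight of a persistent run on
$C$. In the first half of the next proof, we repeat a loop until the runs that
change their component become negligible. This corresponds to the flattening
operation of Daviaud and Purser~\cite{DP}.

\begin{proposition}\label{loops}
We have $\alpha=O(g)$ on sorted trees if and only if, for every sort $s$, we
have $\alpha=O(g_s)$ on the loops at $s$.
\end{proposition}
\begin{proof}
Suppose $\alpha\le c\cdot g+c$, and let $C$ be a loop at $s$. Consider a run on
the tree $t_n=(CK_s)^n[t_s]$. On all but at most $|Q_s|$ copies of $CK_s$, it
stays in a component. Because of the factor $K_s$, this component is persistent.
On each such copy, the run thus has weight at most $g_s(C)+W|K_s|$. It follows
that
\[ n\cdot\alpha(C)\le\alpha(t_n)\le cn\cdot\big(g_s(C)+W|K_s|\big)+d, \]
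where $d$ depends on $C$ but not on $n$. Dividing by $n$ and letting $n$ tend to
infinity gives $\alpha(C)\le c\cdot g_s(C)+cW|K_s|$. Hence $\alpha=O(g_s)$.

Conversely, suppose $\alpha\le c\cdot g_s+c$ for all sorts $s$. Write
$s\succeq s'$ if some context has root sort $s$ and hole sort $s'$, and in that
case fix such a context $E_{s,s'}$. The relation $\succeq$ is a preorder. We
show that $\alpha=O(g)$ on the trees with root sort $s$, by induction on the
number of sorts $s'$ with $s\succeq s'$.

Let $t$ have root sort $s$. Among the nodes whose sort $s'$ satisfies
$s'\succeq s$, pick a deepest one. Cutting at this node, we write
\[ t=C[a(t_1,\ldots,t_r)]. \]
The root sort $s_i$ of $t_i$ satisfies $s\succeq s_i$ but not $s_i\succeq s$. By
induction, there is a constant $c'$, independent of $t$, with
$\alpha(t_i)\le c'\cdot g(t_i)+c'$. Since weights are non-negative,
Lemma~\ref{extend} gives $g(t_i)\le g(t)$.

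The context $CE_{s',s}$ is a loop at $s$. Any run on it restricts to a run on
$C$, which extends to $t$ by Lemma~\ref{extend}. Therefore,
\[ \alpha(C)\le\alpha(CE_{s',s})\le c\cdot g_s(CE_{s',s})+c
   \le c\cdot\big(g(t)+W|E_{s',s}|\big)+c. \]
The value $\alpha(t)$ is the sum of $\alpha(C)$, the weight of $a$, and
$\alpha(t_1),\ldots,\alpha(t_r)$. There are finitely many letters and sorts, so
these estimates bound it by an affine function of $g(t)$ that does not depend on
$t$.
\end{proof}

\subsection{The decision procedure}\label{sec:decision}

\begin{proof}[Proof of Theorem~\ref{poly}]
By Lemma~\ref{extend} and Proposition~\ref{loops}, it suffices to decide, for
each sort $s$, whether $\alpha=O(g_s)$ on the loops at $s$. Treating the hole as
a letter of rank $0$, we regard these loops as a regular tree language. The
loops with a run from $q$ to $p$ form a regular language as well. We can thus
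compute the components by emptiness tests, and find the persistent ones by
inclusion tests.

For a loop $C$ at $s$, let $X_C$ be the set of nodes at which some persistent
run uses a transition of positive weight, and let $\gamma(C)=|X_C|$. By
Lemma~\ref{few},
\[ \frac{\gamma(C)}{|Q_s|^2}\le g_s(C)\le W\cdot\gamma(C). \]
Hence $\alpha=O(g_s)$ if and only if $\alpha=O(\gamma)$.

The set $X_C$ is MSO-definable in $C$. We can therefore construct an automaton
that guesses a set of nodes, verifies that it equals $X_C$, and gives weight $1$
to its elements. All its accepting runs on $C$ have weight $\gamma(C)$, so it
computes $\gamma$ as a min-plus automaton. The restriction of $\alpha$ to the
loops at $s$ is computed by a max-plus automaton. By Theorem~\ref{minplus}, we
can decide whether $\alpha=O(\gamma)$.
\end{proof}

\end{document}
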